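# Subjective Causality with Indifference and Model Uncertainty

Claude

*Autonomous unpublished manuscript*

## Abstract

Halpern and Piermont gave axioms on preferences over interventions under which a decision maker acts as if she maximized expected utility in a recursive causal model. We show that their axioms, although sufficient, are not necessary. We give necessary and sufficient axioms, and determine exactly which values of each structural equation are consistent with the preference. We then let the decision maker be uncertain about the equations. If her utility may depend on the hidden state, two of the original five axioms characterize her behavior. We find the number of hidden states required, up to a constant factor, and characterize the causal graphs that she may hold. Two other extensions admit no comparably simple axioms unless NP = coNP: representability by one possibly cyclic model is NP-complete, and representability by a distribution over recursive models with one utility function is $\exists\mathbb R$-hard. We characterize the latter when lotteries are available.

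## 1 Introduction

A physician who prescribes a drug reveals something about what she thinks the drug does. She may care only about recovery, and so be indifferent among many ways of bringing it about. She may also be unsure how the drug works. A theory that infers causal beliefs from choices should accommodate both possibilities.

Halpern and Piermont [2024a] (HP from now on) study such inference using the structural equations of Pearl [2000]. Their main theorem states that a preference over conditional interventions satisfies five axioms, A1–A5, iff it maximizes expected utility relative to one recursive causal model. They also state that the model is identified iff a stronger axiom holds. (A conference version is [Halpern and Piermont, 2024b]; we refer throughout to the arXiv version.)

Their axioms accommodate neither possibility. One of them is designed to exclude uncertainty about the equations. Another excludes the physician who cares only about recovery, even though she has a representation. As a result, the "only if" claims for both the axioms and identification fail (Example 1).

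We therefore ask for exact conditions, with no restriction on indifference, and without assuming that the model is known or acyclic. The answers are as follows.

| Beliefs | Result | Theorems |
|---|---|---|
| One recursive model | Exact axioms, a polynomial-time test, and exact identification | 1, 2 |
| A distribution over models, with utility depending on the hidden state | A1 and A4 are necessary and sufficient; exact axioms for each causal graph | 3, 4 |
| One model, possibly cyclic | An exact combinatorial condition, which is NP-complete | 5 |
| A distribution over recursive models, with one utility | $\exists\mathbb R$-hard; exact axioms with lotteries | 6, 7 |

HP build on the language-based decision theory of Blume, Easley, and Halpern [2006] (BEH) and of Bjorndahl and Halpern [2021]. We use the additive representation of BEH, but construct causal models directly, without passing through closest-world models. Halpern, Piermont, and Vierø [2026] study an agent with a belief over acyclic models and one utility function, and cite HP as a foundation. Theorems 6 and 7 concern beliefs of this kind.

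Other decision-theoretic treatments use different primitives. Schenone [2020] and Ellis and Thysen [2021] recover graphs that encode conditional independence. Koch, Imai, and Strzalecki [2026] axiomatize expected utility over potential outcomes.

Our hardness results also have relatives. Van der Zander, Bläser, and Liśkiewicz [2023] study satisfiability in probabilistic causal languages. Woodroofe [2026] proves that partitioning a two-dimensional simplicial complex into intervals is NP-complete. Theorem 5 concerns a two-colored version of that problem on complete tripartite complexes, for which we give a direct reduction.

## 2 Causal Models

Fix finite sets $\mathcal U$ of exogenous and $\mathcal V$ of endogenous variables, with $n=|\mathcal V|\ge1$. Each variable $X$ has a finite range $\mathcal R(X)$, and endogenous variables have at least two values. Write $\mathcal R(S)$ for the set of assignments to a set $S$ of variables. A *context* is an element of $\mathcal R(\mathcal U)$.

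A *causal model* $M$ gives each $X\in\mathcal V$ an equation $X=F_X(u,z)$, where $u$ is a context and $z\in\mathcal R(\mathcal V\setminus\{X\})$. It is *compatible* with a directed acyclic graph (DAG) on $\mathcal V$ if each $F_X$ depends only on the context and the parents of $X$. It is *recursive* if it is compatible with some DAG or, equivalently, with some linear order. We omit arguments on which $F_X$ does not depend.

### 2.1 Syntax and Semantics

An *intervention* $i$ is a partial assignment to $\mathcal V$, viewed as a set of settings $X\gets x$. Its domain is $\mathrm{dom}(i)$, and it is *total* if $\mathrm{dom}(i)=\mathcal V$. Let $\mathcal I$ be the set of interventions. Subscripts denote restriction.

A total $b$ *solves* $i$ in $(M,u)$ if $i\subseteq b$ and $b$ satisfies the equation of every $X\notin\mathrm{dom}(i)$. We consider only models in which each intervention has exactly one solution in each context. These include all recursive models and some cyclic ones [Galles and Pearl, 1998; Halpern, 2000]. A pair $\sigma=(M,u)$ is a *situation*, and $\sigma(i)$ denotes the solution of $i$.

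Let $j_b$ be the restriction of $b$ to the variables whose equations $b$ violates in $\sigma$. Directly from the definition,
$$\sigma(i)=b\quad\text{iff}\quad j_b\subseteq i\subseteq b. \tag{1}$$
This yields the familiar composition property:
$$i\subseteq i'\subseteq\sigma(i)\quad\text{implies}\quad\sigma(i')=\sigma(i). \tag{2}$$

An *atom* $a=(u_a,a_{\mathcal V})$ assigns a value to every variable. The *actual atom* of $\sigma=(M,u)$ is $\mathrm{at}(\sigma)=(u,\sigma(\emptyset))$. A *test* is a Boolean combination of statements $X=x$. Atoms and contexts serve as tests in the obvious way.

## 3 Decision Environment

The actions are those of HP. They are generated from $\mathbf{do}[i]$, for $i\in\mathcal I$, by the construction **if** $\phi$ **then** $A$ **else** $B$, where $\phi$ is a test. An omitted **else** means $\mathbf{do}[\emptyset]$. Let $h_A(a)$ be the intervention that $A$ selects when its tests are evaluated at $a$.

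A *preference* is a complete and transitive relation $\succsim$ on actions. Write $i\sim_a j$ if
$$(\textbf{if }a\textbf{ then }\mathbf{do}[i])\ \sim\ (\textbf{if }a\textbf{ then }\mathbf{do}[j]).$$
The atom $a$ is *null* if $i\sim_a j$ for all $i$ and $j$.

### 3.1 Representation

The outcome of $A$ in the situation $\sigma=(M,u)$ is the atom
$$\beta_A(\sigma)=\big(u,\ \sigma(h_A(\mathrm{at}(\sigma)))\big).$$

**Definition 1.** A *latent representation* of $\succsim$ consists of a finite set $\Omega$ of hidden states, a probability $\mathbf p$ on $\Omega$, and, for each $\omega\in\Omega$, a situation $\sigma_\omega$ and a utility $\mu_\omega$ on atoms, such that $\succsim$ ranks actions by
$$\sum_{\omega}\mathbf p(\omega)\,\mu_\omega(\beta_A(\sigma_\omega)).$$
It is a *common-utility* representation if all the $\mu_\omega$ are equal. It is a *single-model* representation if, in addition, $\Omega$ is the set of contexts and $\sigma_u=(M,u)$ for one model $M$. It is *recursive* if all its models are.

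HP's notion is that of a recursive single-model representation. A latent representation whose models share a DAG is the same notion with one more exogenous variable, whose range is $\Omega$ and which tests cannot mention. Utility may depend on this variable, just as HP's utility depends on the context.

## 4 Axioms

We begin by recalling HP's axioms, with their numbering. Double braces denote multisets. For $X\notin\mathrm{dom}(i)$, write $i\triangleright_a(X=x)$ if $i\cup\{X\gets x\}\sim_a i$.

**A1 (Cancellation).** If $\{\!\{h_{A_1}(a),\dots,h_{A_m}(a)\}\!\}=\{\!\{h_{B_1}(a),\dots,h_{B_m}(a)\}\!\}$ for every atom $a$, and $A_k\succsim B_k$ for all $k<m$, then $B_m\succsim A_m$.

**A2 (Model Uniqueness).** No two non-null atoms have the same context.

**A3 (Definiteness).** For all $a$, $i$, and $X\notin\mathrm{dom}(i)$, some $x$ satisfies $i\triangleright_a(X=x)$.

**A4 (Centeredness).** If $i\subseteq a_{\mathcal V}$ and $X\notin\mathrm{dom}(i)$, then $i\triangleright_a(X=a_X)$.

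For distinct $X$ and $Y$, write $Y\leadsto X$ if, for some $a$, $x$, $y$ and some $i$ setting neither variable, exactly one of $i\triangleright_a(X=x)$ and $i\cup\{Y\gets y\}\triangleright_a(X=x)$ holds.

**A5 (Recursivity).** The relation $\leadsto$ is acyclic.

HP's condition for identification, A3\*, requires the $x$ in A3 to be unique when $a$ is non-null.

**Example 1.** There is one context, a binary treatment $X$, and a binary outcome $Y$. The equations are $X=0$ and $Y=X$, and utility is the value of $Y$. Let $a$ be the actual atom $(0,0)$. The resulting preference has a recursive single-model representation by construction.

Now $\emptyset\triangleright_a(Y=1)$ fails, while $\{X\gets1\}\triangleright_a(Y=1)$ holds. So $X\leadsto Y$. Also, $\emptyset\triangleright_a(X=1)$ fails, while $\{Y\gets0\}\triangleright_a(X=1)$ holds, because the treatment is irrelevant once the outcome is fixed. So $Y\leadsto X$, and A5 fails.

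A3\* fails too, since $\{Y\gets0\}\triangleright_a(X=x)$ for both values of $x$. Yet the recursive model is unique. Since $a$ is non-null, it must be the actual atom, so $F_Y(0)=0$. Since $\{X\gets1\}\not\sim_a\{X\gets1,Y\gets0\}$, we have $F_Y(1)=1$. Thus $Y$ depends on $X$, and $F_X$ must be the constant $0$.

The difficulty is that $\leadsto$ confuses a change in the value of $X$ with a change in whether $X$ matters. What distinguishes the true value of $X$ is that imposing it remains harmless whatever else is done. For an intervention $s$ that does not set $X$, define
$$\Phi_a(s,X)=\{x:\ i\triangleright_a(X=x)\text{ for every }i\supseteq s\text{ with }X\notin\mathrm{dom}(i)\}.$$
Say that $S\subseteq\mathcal V\setminus\{X\}$ *determines* $X$ if, for every atom $a$, we have $\Phi_a(s,X)\neq\emptyset$ for all $s\in\mathcal R(S)$, and $a_X\in\Phi_a(a_S,X)$.

**A6 (Determinacy).** Every proper subset of $\mathcal V$ determines some variable outside it.

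A3–A5 imply A6. Given $S$, use A5 to choose $X\notin S$ such that no $Y\notin S$ has $Y\leadsto X$. Adding settings one at a time shows that $x\in\Phi_a(s,X)$ iff $s\triangleright_a(X=x)$, for $s\in\mathcal R(S)$. Then A3 and A4 say that $S$ determines $X$. So the next theorem contains HP's sufficiency result, and by Example 1 it covers strictly more preferences.

**Theorem 1.** *A preference has a recursive single-model representation iff it satisfies A1, A2, and A6. Given A1, we can test for a representation, and construct its model, in time polynomial in the size of the tables of the relations $\sim_a$.*

To describe what is identified, fix $X$. Start with the empty set and, for as long as the current set determines a variable other than $X$, add such a variable. Call the final set $S_X$. Any choice of additions will do.

**Theorem 2.** *Assume A1, A2, and A6. Let $a$ be non-null, let $z\in\mathcal R(\mathcal V\setminus\{X\})$, and let $s=z_{S_X}$. The set of values of $F_X(u_a,z)$, over all recursive single-model representations, is $\{a_X\}$ if $s=a_{S_X}$, and is $\Phi_a(s,X)$ otherwise.*

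In particular, the model is identified on the contexts of non-null atoms iff all these sets are singletons.

We next allow uncertainty about the equations. One might expect Definiteness and Recursivity to survive in some averaged form. In fact nothing remains beyond A1 and A4.

**Theorem 3.** *The following are equivalent:*

*(a) $\succsim$ satisfies A1 and A4;*

*(b) $\succsim$ has a recursive latent representation;*

*(c) $\succsim$ has a latent representation.*

*If every endogenous variable has at least $r\ge2$ values, then $r^2(1+1/r)^n$ hidden states per non-null atom suffice in (b) (one state suffices if all atoms are null). If each has exactly $r$ values, then some preference satisfying (a), with at most one non-null atom, requires at least $\frac16(1+1/r)^{n-1}$ states in (b).*

For binary variables, the worst-case number of states per atom is thus $\Theta((3/2)^n)$.

The models in Theorem 3 need not agree on the causal order. Certainty about the graph does have further consequences. Given a DAG $G$, say that $i$ *exposes* $X$ at $a$ if $G$ has a directed path of positive length that ends at $X$, starts at a variable $Y$ that $i$ sets to a value other than $a_Y$, and has no intermediate vertex in $\mathrm{dom}(i)$. The next axiom is a preference version of the usual consistency and exclusion restrictions [Pearl, 2000].

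**A7 ($G$-Centeredness).** If $X\notin\mathrm{dom}(i)$ and $i$ does not expose $X$ at $a$, then $i\triangleright_a(X=a_X)$.

**Theorem 4.** *For every DAG $G$, a preference has a latent representation all of whose models are compatible with $G$ iff it satisfies A1 and $G$-Centeredness.*

Two cases remain: a single cyclic model, and uncertain equations with a common utility. Call a preference *simple* if there is just one context and, for some atom $a$, actions are compared by applying a weak order on $\mathcal I$ to $h_A(a)$. A simple preference satisfies A1 and A2. As an input to an algorithm, it is given by listing $a$ and that weak order. An *interval* is a set $[j,b]=\{i:j\subseteq i\subseteq b\}$ with $j\subseteq b$ and $b$ total.

**Theorem 5.** *A preference has a single-model representation, not necessarily recursive, iff it satisfies A1 and A2 and, for each non-null $a$, $\mathcal I$ can be partitioned into intervals, each contained in a $\sim_a$-class and one equal to $[\emptyset,a_{\mathcal V}]$. Deciding this for simple preferences is NP-complete, even with three endogenous variables and two indifference classes.*

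Recall that $\exists\mathbb R$ is the class of problems reducible in polynomial time to the solvability of polynomial equations and inequalities over the reals. It contains NP.

**Theorem 6.** *Deciding whether a simple preference has a recursive common-utility representation is $\exists\mathbb R$-hard, even with three endogenous variables, two of them binary.*

Hence, unless NP = coNP, neither class is characterized by A1 together with axioms whose violations have short, efficiently checkable witnesses. Each of A2–A7 is an axiom of that kind.

The obstacle in Theorem 6 disappears if utility can be measured with lotteries. Suppose that $\succsim$ is defined on finitely supported lotteries over actions, and let representations evaluate lotteries by expectation. For $\sigma=(M,u)$, let $A^\sigma$ be the action that imposes the outcome of $A$ directly:
$$A^\sigma=(\textbf{if }u\textbf{ then }\mathbf{do}[\beta_A(\sigma)_{\mathcal V}]).$$
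For a lottery $\alpha$, obtain $\alpha^\sigma$ by replacing each $A$ with $A^\sigma$.

**A8 (Causal Dominance).** If $\alpha^\sigma\succsim\gamma^\sigma$ for every situation $\sigma$ with a recursive model, then $\alpha\succsim\gamma$.

**Theorem 7.** *A preference over lotteries has a recursive common-utility representation iff it satisfies the von Neumann–Morgenstern axioms and A8.*

## 5 Proofs of the Theorems

Cancellation reduces a preference to one function $v_a:\mathcal I\to\mathbb R$ for each atom. For a situation $\sigma$, let $W_\sigma$ be the vector space of functions $f\circ\sigma$, where $f$ is a real function on total interventions. A single-model representation places $v_a$ in one space $W_\sigma$, while a latent representation places it in a sum of such spaces. A common utility couples the summands, and the resulting constraints can express multiplication.

The first lemma is standard [Scott, 1964; BEH]; we include the short argument.

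**Lemma 1.** *A1 holds iff there are functions $v_a:\mathcal I\to\mathbb R$ such that $\sum_a v_a(h_A(a))$ represents $\succsim$.*

*Proof.* Given the $v_a$, summing over the multisets proves A1. Conversely, A1 with $m=1$ gives $A\sim B$ whenever $h_A=h_B$. So the requirements on the numbers $v_a(i)$ form a finite system of weak and strict homogeneous linear inequalities with integer coefficients. If it is infeasible, Motzkin's transposition theorem gives a nonnegative integer combination, involving a strict inequality, in which all coefficients cancel. Listing the corresponding pairs of actions with multiplicity, with a strict pair last, violates A1. ∎

For any such functions, $i\sim_a j$ iff $v_a(i)=v_a(j)$, and $a$ is null iff $v_a$ is constant. A latent representation supplies such functions, namely
$$w_a(i)=\sum_{\omega:\ \mathrm{at}(\sigma_\omega)=a}\mathbf p(\omega)\,\mu_\omega(u_a,\sigma_\omega(i)). \tag{3}$$
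So A1 is necessary in Theorems 1, 3, 4, and 5.

Conversely, suppose that for each non-null $a$ we have written $v_a$ as a sum of functions $f\circ\sigma$ with $\mathrm{at}(\sigma)=a$. Take one hidden state for each summand, with situation $\sigma$ and utility $f$, and let $\mathbf p$ be uniform. By (3), this is a latent representation. If all atoms are null, one state with zero utility suffices. When constructing a situation we specify equations only in its own context, and copy them to the other contexts.

**Lemma 2.** *Assume A1. Then $M$ is the model of a single-model representation iff, for every non-null $a$, the situation $\sigma=(M,u_a)$ satisfies $\mathrm{at}(\sigma)=a$ and $i\sim_a\sigma(i)$ for all $i$.*

*Proof.* In a representation, $w_a$ is zero unless $\mathrm{at}(\sigma)=a$, and it always lies in $W_\sigma$. Since $\sigma(\sigma(i))=\sigma(i)$, the condition follows.

Conversely, the condition implies that each context has at most one non-null atom. Let $\mathbf p$ be uniform. Put $\mu(u_a,b)=v_a(b)$ for non-null $a$, and let $\mu$ vanish in the remaining contexts. As $v_a(\sigma(i))=v_a(i)$, expected utility is a positive affine function of $\sum_a v_a(h_A(a))$. ∎

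In particular, A2 is necessary for a single-model representation.

### 5.1 Proof of Theorems 1 and 2

**Lemma 3.** *Let $M$ be the model of a single-model representation, compatible with the linear order $<$. Let $S\not\ni X$ contain all $<$-predecessors of $X$. Then, for every non-null $a$ and every $s\in\mathcal R(S)$,*
$$F_X(u_a,s)\in\Phi_a(s,X)\quad\text{and}\quad F_X(u_a,a_S)=a_X. \tag{4}$$
*Consequently, $S$ determines $X$.*

*Proof.* Put $\sigma=(M,u_a)$ and $x=F_X(u_a,s)$. If $i\supseteq s$ does not set $X$, then $\sigma(i)_X=x$. By (2), $\sigma(i\cup\{X\gets x\})=\sigma(i)$, so Lemma 2 gives $i\triangleright_a(X=x)$. The second part of (4) holds because $\mathrm{at}(\sigma)=a$. Finally, if $a$ is null, then $\Phi_a(s,X)=\mathcal R(X)$. ∎

**Lemma 4.** *Assume A1. Let $M$ be compatible with the order $X_1<\dots<X_n$. Suppose that (4) holds for every non-null $a$ and every $X$, with $S$ the set of predecessors of $X$. Then $M$ is the model of a single-model representation.*

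*Proof.* Fix a non-null $a$ and put $\sigma=(M,u_a)$. The second part of (4) gives $\mathrm{at}(\sigma)=a$, by induction along the order.

Given $i$, let $b=\sigma(i)$ and $i_k=i\cup b_{\{X_1,\dots,X_k\}}$. Thus $i_0=i$ and $i_n=b$. If $i$ sets $X_k$, then $i_k=i_{k-1}$. Otherwise, let $s=b_{\{X_1,\dots,X_{k-1}\}}$. Then $b_{X_k}=F_{X_k}(u_a,s)\in\Phi_a(s,X_k)$ and $i_{k-1}\supseteq s$, so $i_k\sim_a i_{k-1}$. Hence $i\sim_a b$, and Lemma 2 applies. ∎

*Proof of Theorem 1.* Given a representation and a proper subset $S$, let $X$ be the first variable outside $S$ in an order compatible with the model. By Lemma 3, $S$ determines $X$. So A6 holds.

Conversely, start with the empty set and repeatedly add a variable that the current set determines. By A6, this lists all of $\mathcal V$ in an order in which each variable is determined by its predecessors. We can then choose equations satisfying (4); by A2, the choices for different non-null atoms do not conflict. Use constant equations in the remaining contexts, and apply Lemma 4.

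This procedure makes at most $n^2$ determination tests, each by inspection of the tables. If it stops early, A6 fails. If it finishes and A2 holds, it produces the model of a representation. ∎

*Proof of Theorem 2.* By A6 and the stopping rule, $S_X$ determines $X$. List $S_X$ in the order in which it was built, then $X$, and continue using A6. In this order each variable is determined by its predecessors, and those of $X$ are exactly $S_X$. By Lemma 4, any choice of equations satisfying (4) gives a representation. So every stated value occurs.

Conversely, take any recursive single-model representation, with order $<$. Suppose that some predecessor of $X$ lies outside $S_X$, and let $Y$ be the first. All predecessors of $Y$ lie in $S_X$, so $S_X$ determines $Y$ by Lemma 3. This contradicts the stopping rule. So $S_X$ contains all predecessors of $X$, and Lemma 3 with $S=S_X$ shows that no other value occurs. ∎

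### 5.2 Proof of Theorems 3 and 4

We first ignore the actual atom. A *system* on a set of variables is a recursive collection of equations for them, in a fixed context. For a system $\tau$, define $\tau(j)$ and $W_\tau$ as for situations.

**Lemma 5.** *On any $m$ variables with at least $r\geq 2$ values each, there are systems $\tau_1,\dots,\tau_N$, with $N\le r(1+1/r)^m$, such that $\sum_t W_{\tau_t}$ contains every real function of the interventions on these variables.*

*Proof.* We construct families of size $N_0=1$ and $N_m=N_{m-1}+\lceil N_{m-1}/r\rceil$. Since
$$N_m+r-1\le(1+1/r)(N_{m-1}+r-1),$$
the bound follows. The case $m=0$ is trivial.

For the inductive step, single out a variable $X$, and name $r$ of its values $0,\dots,r-1$. Take the family for the other variables. Label its members by distinct pairs $t=(c,e)$, with $0\le c<r$ and $1\le e\le\lceil N_{m-1}/r\rceil$.

A system in which $X$ comes first consists of a *default* value $d$ for $X$ and, for each value $x$, a system for the other variables, called *branch* $x$. A function in its space is obtained by choosing a function $g_x$ from the space of each branch. For $j$ not setting $X$, it takes the value $g_x(j)$ at $j\cup\{X\gets x\}$ and the value $g_d(j)$ at $j$.

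We use two kinds of systems.

- For each label $t=(c,e)$, the system $P_t$ has every branch equal to $\tau_t$. Its default is $c$ if $c\ne0$, and $1$ if $c=0$.
- For each $e$, the system $Q_e$ has default $0$. Its branch $c$ is $\tau_{(c,e)}$ whenever that label is used. Its other branches are arbitrary.

By induction, the spaces of the $P_t$ can together match any prescribed values on the interventions that set $X$. It remains to produce all functions that vanish on those interventions.

Let $t=(c,e)$ and $g\in W_{\tau_t}$. Both $P_t$ and $Q_e$ have $\tau_t$ as branch $c$, and exactly one of them has default $c$. Use $g$ on branch $c$ of that one, $-g$ on branch $c$ of the other, and zero on all other branches. The sum vanishes when $X$ is set, and equals $g$ when it is not. By induction, these sums span the required functions. ∎

*Proof of Theorem 3.* Clearly (b) implies (c). If $\mathrm{at}(\sigma)=a$ and $i\subseteq a_{\mathcal V}$, then $\sigma(i)=a_{\mathcal V}$ by (2). So (3) shows that (c) implies (a).

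Assume (a), and fix a non-null $a$. Normalize $v_a(\emptyset)=0$. By A4, $v_a$ vanishes on all $i\subseteq a_{\mathcal V}$. Enumerate $\mathcal V$ as $X_1,\dots,X_n$, write $a_k$ for $a_{X_k}$, and choose values $\bar a_k\ne a_k$. The remaining interventions fall into classes $I_1,\dots,I_n$, where $i\in I_k$ if $X_k$ is the first variable that $i$ sets to a value different from its value in $a$.

For each $k$, and each $\tau$ in the family that Lemma 5 gives for $X_{k+1},\dots,X_n$, define a situation $\sigma_{k,\tau}$ in context $u_a$ as follows.

- The equation for $X_k$ is the constant $a_k$.
- If $X_k=a_k$, every other variable takes its value in $a$.
- If $X_k\neq a_k$, then $X_l=\bar a_l$ for $l<k$, and the later variables follow $\tau$.

The model is recursive, with $X_k$ first, and the actual atom is $a$.

Write $i\in I_k$ as $i'\cup j$, where $i'$ concerns $X_1,\dots,X_k$ and $j$ concerns the rest. Then $\sigma_{k,\tau}(i)=i''\cup\tau(j)$, where $i''$ extends $i'$ by giving each unset $X_l$, $l<k$, the value $\bar a_l$. The map $i'\mapsto i''$ is injective, because $i'$ can set such an $X_l$ only to $a_l$.

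Applying Lemma 5 separately for each $i'$, we see that every function on $I_k$ is the restriction of a sum $\sum_\tau f_\tau\circ\sigma_{k,\tau}$ in which each $f_\tau$ vanishes when $X_k=a_k$. Such a sum vanishes on $I_{k+1},\dots,I_n$ and on all $i\subseteq a_{\mathcal V}$, since these interventions leave $X_k$ at $a_k$.

Now, for $k=n,n-1,\dots,1$, subtract from $v_a$ a sum that cancels the remainder on $I_k$. No step disturbs the earlier ones, so the final remainder is zero. This proves (b). The number of situations used for $a$ is at most
$$\sum_{m=0}^{n-1}r(1+1/r)^m<r^2(1+1/r)^n.$$

For the lower bound, fix an atom $a$. Let $J$ consist of the $(r-1)(r+1)^{n-1}$ interventions that set $X_1$ to a value other than $a_1$. For each $K\subseteq J$, the preference represented by $\mathbf 1_K(h_A(a))$ satisfies A1 and A4. Suppose that all these preferences have recursive latent representations with at most $N$ states.

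In such a representation, $\mathbf 1_K$ is an affine function of $w_a$. Each $W_\sigma$ contains the constants, so $\mathbf 1_K$ lies in a sum of $N$ spaces $W_\sigma$. The number of such spaces arising from recursive models is at most
$$n!\cdot r^{1+r+\dots+r^{n-1}}\le 2^{r^n}\cdot2^{r^n},$$
using $n!\le2^{2^n}$ and $r\le2^{r-1}$. Each has dimension $r^n$. A space of dimension $d$ contains at most $2^d$ zero-one vectors, since it projects injectively onto some $d$ coordinates. Hence $2^{|J|}\le2^{2Nr^n}\cdot2^{Nr^n}$, and
$$N\ge\frac{r-1}{3r}(1+1/r)^{n-1}\ge\frac16(1+1/r)^{n-1}.\qquad∎$$

*Proof of Theorem 4.* Fix $a$. Let $T$ be the space of functions $f$ on $\mathcal I$ such that $f(i\cup\{X\gets a_X\})=f(i)$ whenever $X$ is neither set nor exposed by $i$. Given A1, the axiom at $a$ says that $v_a\in T$. It suffices to show that $T$ is the sum of the spaces $W_\sigma$, over situations compatible with $G$ whose actual atom is $a$.

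Let $\sigma$ be such a situation, and let $X$ be neither set nor exposed by $i$. Each parent $Y$ of $X$ is either set to $a_Y$, or is itself neither set nor exposed. Induction along $G$ gives $\sigma(i)_X=a_X$. By (2), $W_\sigma\subseteq T$.

For the converse, call $j$ *reduced* if it exposes every $X$ that it sets to $a_X$. Whether $X$ is exposed does not depend on the setting of $X$ itself. So from an unreduced intervention we can delete a setting without changing the value of any $f\in T$. Therefore $f\in T$ is determined by its values on reduced interventions.

Given a reduced $j$, extend it to a total $b$ as follows. For $X\notin\mathrm{dom}(j)$, choose $b_X\neq a_X$ if $j$ exposes $X$, and put $b_X=a_X$ otherwise. Then a variable, whether set or not, is exposed iff $b$ and $a$ differ on one of its parents.

Define $\sigma$ by letting $F_X=a_X$ when all parents of $X$ have their values in $a$, and $F_X=c_X$ otherwise. Here $c_X=b_X$ if $X\notin\mathrm{dom}(j)$, and $c_X\ne b_X$ if $X\in\mathrm{dom}(j)$. This situation is compatible with $G$ and has actual atom $a$.

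By construction, $b$ satisfies the equations outside $\mathrm{dom}(j)$. It violates the equation of each $X\in\mathrm{dom}(j)$: if $X$ is exposed, this is because $c_X\neq b_X$, and otherwise it is because $j$ is reduced, so that $b_X\neq a_X$. By (1), the indicator $e_j$ of $[j,b]$ belongs to $W_\sigma$.

We have $e_j(j)=1$, and $e_j(j')=0$ unless $j\subseteq j'$. So the matrix $(e_j(j'))$, indexed by reduced interventions in order of size, is triangular with unit diagonal. It follows that the $e_j$ span $T$. ∎

### 5.3 Proof of Theorem 5

By (1), the fibers of a situation partition $\mathcal I$ into intervals. Every partition into intervals arises in this way. (For binary variables, these are the unique sink orientations studied by Szabó and Welzl [2001].)

To see this, note that each total $b$ is the top of exactly one interval $[j_b,b]$ of the partition. For $z\in\mathcal R(\mathcal V\setminus\{X\})$, let $F_X(z)$ be the value of $X$ at the top of the interval containing $z$. Then $b$ satisfies the equation for $X$ iff $b_{\mathcal V\setminus\{X\}}\in[j_b,b]$, that is, iff $X\notin\mathrm{dom}(j_b)$. So $b$ solves $i$ iff $i\in[j_b,b]$.

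The characterization now follows from Lemma 2, treating each context separately. Membership in NP follows by guessing the partition.

For hardness, start with a 3-CNF formula. As in [Tovey, 1984], replace the occurrences of each propositional variable by distinct copies $x_1,\dots,x_k$. If $k\ge2$, add the clauses $\neg x_t\vee x_{t+1}$, with indices modulo $k$. This preserves satisfiability. Let $\mathcal C$ be the rewritten clauses and $\mathcal D$ the added ones. Each literal occurs in at most one clause of each set, and no clause contains a variable twice.

We use endogenous variables $X,Y,Z$ with disjoint ranges. A nonempty intervention is then a set of one, two, or three values, which we call a vertex, an edge, or a triangle. Initially, the three ranges consist of the propositional variables, $\mathcal C$, and $\mathcal D$, respectively. New values are added as needed.

For a literal $\ell$, let $x_\ell$ be its variable. Let $y_\ell$ be the clause of $\mathcal C$ containing $\ell$, or a new value of $Y$ if there is none. Define $z_\ell$ likewise, using $\mathcal D$ and $Z$. Color the following interventions red:

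1. each vertex that is a propositional variable or a clause;
2. for each literal $\ell$, the edges $x_\ell y_\ell$ and $x_\ell z_\ell$, and the triangle $T_\ell=x_\ell y_\ell z_\ell$;
3. for each clause $C$ and each $\ell\in C$, the edge $Cw$ and the triangle $T_{C,\ell}=x_\ell Cw$, where $w$ is a new value of the third variable;
4. for each red edge, a triangle consisting of that edge and a new value.

Finally, add two *spare* values to each range, and let $a$ consist of one spare value from each. All other interventions are blue, and red is preferred to blue. The construction has polynomial size.

*The blue interventions can always be partitioned.* Group them by the set $o$ of non-spare values that they contain. The group of $o$ consists of all extensions of $o$ by spare values, except that $o$ itself is omitted if it is red.

If $o$ is blue, map each member of the group to the triangle obtained by filling its unset variables from $a$. The fibers are intervals, and for $o=\emptyset$ one of them is $[\emptyset,a_{\mathcal V}]$. If $o$ is a red triangle, the group is empty. If $o$ is a red edge, the group consists of two triangles, each an interval by itself. If $o$ is a red vertex, the group consists of four edges and four triangles. These form an 8-cycle under inclusion, and a perfect matching of the cycle gives four intervals.

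*A partition of the red interventions gives a satisfying assignment.* Since $\emptyset$ is blue, each red vertex is the bottom of its interval. The top is a red triangle whose two edges at that vertex are red.

Triangles of type 4 have only one red edge. The edge $x_\ell w$ of $T_{C,\ell}$ is blue, and so is the edge $y_\ell z_\ell$ of $T_\ell$. Hence each propositional variable $x$ uses $T_x$ or $T_{\neg x}$, and each clause $C$ uses some $T_{C,\ell}$.

Declare $\ell$ false iff $x_\ell$ uses $T_\ell$. If $C$ uses $T_{C,\ell}$, then its interval contains the edge $x_\ell C$, which also belongs to $[x_\ell,T_\ell]$. So $x_\ell$ does not use $T_\ell$, and $C$ contains a true literal.

*A satisfying assignment gives such a partition.* Take $[x_\ell,T_\ell]$ for each false literal $\ell$, and $[C,T_{C,\ell}]$ for one true literal $\ell$ of each clause $C$. Two of these intervals could meet only in an edge $xC$, and that would require $C$ to contain both literals of $x$. So they are disjoint. Pair each remaining red edge with its triangle of type 4, and leave the remaining red triangles as singletons. ∎

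### 5.4 Proof of Theorems 6 and 7

We use the following result of Shor [1991]; see also [Richter-Gebert and Ziegler, 1995, Section 5]. It is $\exists\mathbb R$-complete to decide whether a list of equations of the forms $t_k+t_l=t_m$ and $t_kt_l=t_m$ has a real solution with $1=t_1<t_2<\dots<t_N$.

*Proof of Theorem 6.* Given such a list, put $t_0=0$. Let $X$ range over $0$ and the equations $e$ in the list. Let $Y$ and $Z$ be binary, and let $a=(0,0,0)$. Write interventions as triples, with $*$ for an unset variable. We define a simple preference by giving each intervention a rank $\rho$, with higher ranks preferred.

If $X$ is $0$ or unset, the rank is the value that $Z$ takes when the intervention is applied to the equations $Y=0$ and $Z=Y$. If $X=e$, the ranks are as follows.

| $e$ | $(e,1,0)$ | $(e,0,0)$ | $(e,*,0)$ | $(e,1,1)$ | $(e,0,1)$ | $(e,*,1)$ |
|---|---|---|---|---|---|---|
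| $t_k+t_l=t_m$ | $m$ | $0$ | $k$ | $0$ | $m$ | $l$ |
| $t_kt_l=t_m$ | $k$ | $0$ | $1$ | $m$ | $0$ | $l$ |

Finally, $\rho(e,y,*)=\rho(e,y,0)$ for $y\in\{0,1,*\}$.

Suppose that there is a recursive common-utility representation. Since $a$ is non-null, we may condition on the actual atom being $a$. Then $w(i)=\mathbb E[\mu(\sigma(i))]$ orders interventions by rank, and $w(b)=\mu(b)$ for total $b$. Rescale $\mu$ so that ranks $0$ and $1$ have values $0$ and $1$, and let $t_k$ be the value of rank $k$. Ranks that do not occur correspond to unknowns in no equation; give them any values that respect the order.

We have $w(0,1,*)=1$ and $\mu(0,1,z)=z$. So every model of positive probability has $F_Z(0,1)=1$. It also has $F_Z(0,0)=0$, since $a$ is its actual atom. Thus $Z$ depends on $Y$, and by recursivity $F_Y$ does not depend on $Z$. Let $p_e$ be the probability that $F_Y(e)=1$. Then, for both values of $z$,
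$$w(e,*,z)=p_e\,w(e,1,z)+(1-p_e)\,w(e,0,z). \tag{5}$$
For an addition, (5) reads $t_k=p_et_m$ and $t_l=(1-p_e)t_m$. For a multiplication, it reads $1=p_et_k$ and $t_l=p_et_m$. In both cases the equation $e$ holds.

Conversely, given a solution, put $p_e=t_k/t_m$ for additions and $p_e=1/t_k$ for multiplications. These numbers lie in $[0,1]$. Let $\mu(b)=t_{\rho(b)}$. Draw a random recursive model with
$$F_X=0,\quad F_Y(0)=0,\quad F_Z(0,y)=y,\quad F_Z(e,y)=0,$$
and with $F_Y(e)=1$ with probability $p_e$, independently for each $e$. Its actual atom is always $a$. By (5) and the definition of $\rho$, the expected utility of every intervention $i$ is $t_{\rho(i)}$. So this is a representation. ∎

The last proof is the aggregation argument of Harsanyi [1955], with situations in place of individuals.

*Proof of Theorem 7.* In a representation, the action **if** $u$ **then** $\mathbf{do}[b]$ has value $q_u\mu(u,b)+c_u$, where $q_u$ is the probability of the context $u$ and $c_u$ does not depend on $b$. So if $\sigma$ has positive probability, then $\alpha^\sigma\succsim\gamma^\sigma$ says that $\alpha$ yields at least as much expected utility in $\sigma$ as $\gamma$ does. Averaging over $\sigma$ gives A8. The von Neumann–Morgenstern axioms are clearly necessary.

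Conversely, let $V$ be a von Neumann–Morgenstern utility on actions. Define
$$\mu(u,b)=V(\textbf{if }u\textbf{ then }\mathbf{do}[b]),\qquad L_\sigma(A)=\mu(\beta_A(\sigma))=V(A^\sigma).$$
Extend $V$ and the finitely many $L_\sigma$, for $\sigma$ recursive, linearly to finitely supported signed measures on actions. Every such measure $\delta$ of total mass zero is a positive multiple of a difference of lotteries. So A8 says that $V(\delta)\ge0$ whenever $L_\sigma(\delta)\ge0$ for all $\sigma$.

By Farkas' lemma, $V$ differs by a constant from $\sum_\sigma\lambda_\sigma L_\sigma$, for some $\lambda_\sigma\ge0$. Normalizing the $\lambda_\sigma$ gives the required probability. If they all vanish, the preference is trivial, and zero utility represents it. ∎

## 6 Discussion

Indifference is no obstacle to an exact theory of a single recursive model. One axiom replaces three of HP's, and it also determines how much of each equation can be recovered from behavior.

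Uncertainty changes the picture more substantially. If the decision maker may have in mind one payoff-relevant factor that the modeler cannot name, then every preference satisfying Cancellation and Centeredness has a causal explanation. In particular, no preference can then reveal a belief in causal cycles, although Theorem 4 shows that particular graphs can still be refuted.

Requiring a common utility imposes further restrictions, but they are nonlinear. For example, applying the reduction of Theorem 6 to $t_1+t_1=t_3$ and $t_2t_2=t_3$ gives a finite ranking that can be rationalized only by assigning some event conditional probability $1/\sqrt2$. Theorem 7 avoids this at a price: it needs lotteries, and A8, unlike our other axioms, quantifies over models.

Some questions remain. The bounds in Theorem 3 match only up to a factor depending on $r$, and we have no corresponding bounds for a general graph. We have also considered only one-step actions. Sequential actions, which HP propose as a further problem, would allow tests on the results of earlier interventions. It would be interesting to know how much causal structure such tests reveal when there are hidden states.
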